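# Exploration-Exploitation Without Bifurcations: A Short Proof of the Catastrophe Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

A temporary phase of exploration can permanently change the outcome of multi-agent learning. Leonardos and Piliouras showed that, for smooth Q-learning in potential games, the resulting gain or loss in utility can be arbitrarily large, even when one agent alone explores. Their argument rests on convergence to quantal response equilibria and on the location of these equilibria. We give a direct proof that needs neither. In log-odds coordinates, each agent follows a scalar equation, and the theorem reduces to checking the sign of its right side at three levels. The proof applies to any number of agents, follows the actual time-varying dynamics, and states how long exploration must be sustained. We also show that some condition on duration, which the original statement leaves implicit, is necessary.

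## 1 Introduction

An agent who explores alters the rewards from which all other agents learn. Its exploration can therefore affect the system long after it has stopped. A standard model for this effect is *smooth Q-learning* (SQL), the continuous-time limit of Q-learning with Boltzmann action selection [8, 9].

The effect has mainly been studied through the rest points of SQL, the *quantal response equilibria* (QRE). Kianercy and Galstyan [4] classify the rest points of $2\times2$ games. Wolpert et al. [10], Yang et al. [11] and Leonardos et al. [7] move a system between equilibria by changing a parameter and later restoring it. Building on this line of work, Leonardos and Piliouras [5, 6] obtain their main result, *Catastrophes in Exploration-Exploitation* [5, Theorem 4.1]: exploration can multiply or divide every agent's long-run utility by an arbitrarily large factor.

Theirs is the only proof of this theorem that we know. It draws on convergence to QRE in potential games, on properties of risk dominance, and on the location of the QRE in coordination games [5, Theorem 3.3, Lemma C.1 and Theorem 4.2]. The convergence and location results concern constant exploration rates, so the proof lets the system come to rest before the rates change.

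**Our approach & results.** We follow the trajectory itself and never consider a QRE. Two observations make this possible.

*One explorer moves everyone.* Exploration pulls an agent towards the uniform distribution. In a stag hunt where the risky action needs more than even odds, a nearly uniform opponent makes the safe action strictly better for all others. Once they have moved towards it, no amount of exploration brings them back. One estimate for a scalar equation (Lemma 3.2) makes this precise.

*Gain and loss are the same statement.* The dynamics depend only on payoff differences between an agent's own actions. We can therefore assign any values to the two pure equilibria without changing a single trajectory.

The resulting proof of Theorem 3.1 uses no Lyapunov function, limit set or bifurcation. It covers the games of [5] and extends from two agents to any number.

*Relation to earlier work.* Our games are $N$-agent versions of the stag hunts in [5], and our sign checks are dynamic counterparts of those made there at rest points. The log-odds coordinates are standard [4, 8]. Coucheney et al. [1] use a first-exit argument in these coordinates to prove that strict equilibria attract the dynamics without exploration. Geng et al. [2, Lemma A2] use the linear restoring term to confine trajectories to the interior. The invariance of the dynamics under payoff shifts is classical [3], and raising and then lowering one agent's rate is the hysteresis mechanism of [11]. Our contribution is to show that these elementary tools suffice for the whole theorem.

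Section 3 presents the theorem and the construction, and Section 4 compares our hypotheses with the wording of [5]. The proofs are in Appendices A and B.

## 2 Preliminaries: SQL in Log-Odds Coordinates

There are $N\ge2$ agents. Agent $k$ plays action $i$ with probability $x_{ki}$, and $r_{ki}(x)$ is the expected reward of that action against the other agents. The SQL dynamics are

$$
\frac{\dot x_{ki}}{x_{ki}}=\beta_k\Big[r_{ki}(x)-\sum_j x_{kj}r_{kj}(x)\Big]-\alpha_k\Big[\ln x_{ki}-\sum_j x_{kj}\ln x_{kj}\Big]. \tag{1}
$$

Here $\beta_k>0$ is a constant, $\alpha_k=\beta_k\delta_k(t)$, and $\delta_k(t)\ge0$ is the *exploration rate*. A game is an *exact potential game* if there is a function $\Phi$ such that every unilateral deviation changes $\Phi$ and the deviator's utility by the same amount.

We need only two actions, $a_1$ and $a_2$. Write $x_k\in(0,1)$ for the probability of $a_1$, and set

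$$
\ell(y):=\ln\frac{y}{1-y},\qquad z_k:=\ell(x_k).
$$

The function $\ell$ is increasing, and it is positive on $(1/2,1)$. Subtracting the two equations of agent $k$ in (1) gives

$$
\dot z_k=\beta_k\big(r_{k1}(x)-r_{k2}(x)-\delta_k(t)\,z_k\big). \tag{2}
$$

A *schedule* is a tuple of piecewise continuous rates $\delta_k:[0,\infty)\to[0,\infty)$. As in [5], we require that $\delta_k(t)\to0$ for every $k$. On bounded time intervals, the right side of (2) is globally Lipschitz in $z$. Hence every schedule and interior initial condition determine a unique trajectory for all $t\ge0$.

We compare two kinds of schedules. Given thresholds $0<\theta<\Theta$ and a constant $C>1$, a schedule is

- *low* if $\delta_k(t)<\theta$ for all $k$ and $t$;
- *high* if there are an agent $j$ and a time $s\ge0$ with $\delta_j(t)\ge\Theta$ for all $t\in[s,C(s+1)]$.

A high schedule is otherwise unrestricted. In particular, the agents other than $j$ may never explore. The explore-then-exploit and one-cycle policies of [5] are high once their peak and horizon are large enough. The superscripts "exploit" and "explore" denote utilities along a low and a high schedule, respectively.

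## 3 From Barriers to Performance

**Theorem 3.1 (Unbounded loss and gain from exploration).** *Let $M>0$, $N\ge2$ and $\beta_1,\dots,\beta_N>0$. There are two $N$-agent exact potential games with positive utilities $(u_k)$ and $(v_k)$, a nonempty open set $I$ of initial conditions, and thresholds $0<\theta<\Theta$ with the following property. For each $x(0)\in I$ there is a constant $C>1$ such that, for every low schedule, every high schedule and every agent $k$,*

$$
\lim_{t\to\infty}\frac{u_k^{\mathrm{exploit}}(t)}{u_k^{\mathrm{explore}}(t)}\ge M
\qquad\text{and}\qquad
\lim_{t\to\infty}\frac{v_k^{\mathrm{exploit}}(t)}{v_k^{\mathrm{explore}}(t)}\le \frac1M .
$$

*The same bounds hold for aggregate utility. The ratio $\Theta/\theta$ can be any prescribed number greater than $1$.*

**The games.** Fix $p\in(1/2,1)$. For real numbers $A,B$, let $\Gamma(A,B)$ be the game in which every agent has the following payoffs.

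| | all others play $a_1$ | otherwise |
|---|:---:|:---:|
| $a_1$ | $A$ | $B-p$ |
| $a_2$ | $A-(1-p)$ | $B$ |

Let $\pi_k:=\prod_{l\ne k}x_l$. The advantage of $a_1$ over $a_2$ is

$$
r_{k1}-r_{k2}=(1-p)\pi_k-p(1-\pi_k)=\pi_k-p .
$$

This is the $k$-th partial derivative of the multilinear function $\Phi(x)=\prod_l x_l-p\sum_l x_l$, so $\Phi$ is an exact potential. Equation (2) becomes

$$
\dot z_k=\beta_k\big(\pi_k-p-\delta_k(t)\,z_k\big), \tag{3}
$$

in which $A$ and $B$ do not appear.

**The scalar estimate.** Since $\delta_k\ge0$, the right side of (3) is nonincreasing in $z_k$. A negative drift at one level therefore gives a negative drift at every higher level. This is the only tool that we need.

**Lemma 3.2 (Barrier).** *Let $\dot z=\beta\,(g(t)-\delta(t)z)$, where $\beta>0$ and the functions $g$ and $\delta\ge0$ are piecewise continuous. Let $\eta>0$ and $c\in\mathbb R$.*

*(i) If $g-\delta c\le-\eta$ on $[s,t]$ and $z(s)-\beta\eta(t-s)\le c$, then $z(t)\le c$.*

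*(ii) Suppose that $\delta(t)\to0$. If $g\le-\eta$ at all large times, then $z(t)\to-\infty$. If $g\ge\eta$ at all large times, then $z(t)\to+\infty$.*

The proof of Theorem 3.1 uses three levels with $1/2<m<r<p<q$. Under a low schedule, no $x_k$ falls to $q$, and all agents end at $a_1$. Under a high schedule, first the explorer and then everyone else falls to $m$. After that, no $x_k$ climbs back to $r$, and all agents end at $a_2$.

## 4 How Much Exploration Is Needed

The wording of [5] applies the label "explore" to any schedule that fails to stay below the thresholds. Its proof assumes more, namely that the rate is high enough, for long enough, to bring the system to rest near the uniform distribution. Our definition of a high schedule replaces this assumption with an explicit condition.

Every high schedule explores in the sense of [5], with all thresholds equal to $\theta$. Theorem 3.1 therefore contains the original claim that suitable exploration rates produce both ratios. If that claim is read as covering *every* schedule that crosses a threshold, it is false, by part (i) below. Part (ii) explains why we use two thresholds, although they may be arbitrarily close. Neither part is used to prove Theorem 3.1.

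**Proposition 4.1.** *In the statements about $\Gamma(A,B)$ below, let $N=2$ and $x(0)\in(p,1)^2$.*

*(i) In any game and for any thresholds, some schedule that crosses them has the same trajectory as the zero schedule. In $\Gamma(A,B)$, there are also continuous schedules with arbitrarily high peaks that have the same limit, $(1,1)$, as the zero schedule.*

*(ii) In $\Gamma(A,B)$, let $\theta_1,\theta_2>0$ be such that every schedule with $\delta_1<\theta_1$ and $\delta_2<\theta_2$ leads to $(1,1)$. Then there are $d>\theta_1$ and $s\ge0$ such that the limit is still $(1,1)$ if the only exploration is by agent 1, at rate $d$ on $[s,s+T]$, however large $T$ is.*

**Remark (The original games).** Take $N=2$ and $p=2/3$. The loss game of [5] is $\Gamma(2M/3,\,2/3)$ with payoffs multiplied by $3$. After the two actions are exchanged, its gain game is $\Gamma(4/3,\,4M/3)$ with payoffs multiplied by $3/2$. Such a factor only rescales $\beta_k$ and $\delta_k$. Hence Proposition 4.1 and Steps 1–3 of Appendix A apply to both games.

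## References

[1] P. Coucheney, B. Gaujal and P. Mertikopoulos. Penalty-regulated dynamics and robust learning procedures in games. *Mathematics of Operations Research*, 40(3):611–633, 2015.

[2] Y. Geng, X. Chen, W. Barfuss, L. Liu, X. Wang, S. Tang and F. Fu. Exploration stabilizes learning dynamics and promotes cooperation in stochastic games. arXiv:2601.07142, 2026.

[3] J. Hofbauer and K. Sigmund. *Evolutionary Games and Population Dynamics*. Cambridge University Press, 1998.

[4] A. Kianercy and A. Galstyan. Dynamics of Boltzmann Q learning in two-player two-action games. *Physical Review E*, 85:041145, 2012.

[5] S. Leonardos and G. Piliouras. Exploration-exploitation in multi-agent learning: Catastrophe theory meets game theory. arXiv:2012.03083, 2020.

[6] S. Leonardos and G. Piliouras. Journal version of [5]. *Artificial Intelligence*, 304:103653, 2022.

[7] S. Leonardos, I. Sakos, C. Courcoubetis and G. Piliouras. Catastrophe by design in population games: Destabilizing wasteful locked-in technologies. arXiv:2007.12877, 2020.

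[8] Y. Sato and J. P. Crutchfield. Coupled replicator equations for the dynamics of learning in multiagent systems. *Physical Review E*, 67:015206, 2003.

[9] K. Tuyls, K. Verbeeck and T. Lenaerts. A selection-mutation model for Q-learning in multi-agent systems. In *AAMAS*, pages 693–700, 2003.

[10] D. H. Wolpert, M. Harré, E. Olbrich, N. Bertschinger and J. Jost. Hysteresis effects of changing the parameters of noncooperative games. *Physical Review E*, 85:036102, 2012.

[11] G. Yang, G. Piliouras and D. Basanta. Bifurcation mechanism design: From optimal flat taxes to improved cancer treatments. In *ACM EC*, 2017. arXiv:1704.08754.

## A Omitted Proofs of Section 3

*Proof of Lemma 3.2.* (i) On $[s,t]$, we have $\dot z\le\beta(g-\delta c)\le-\beta\eta$ whenever $z\ge c$. Thus $z$ cannot cross $c$ upwards. If $z(t)>c$, it follows that $z>c$ on all of $[s,t]$. Integrating gives $z(t)\le z(s)-\beta\eta(t-s)\le c$, a contradiction.

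(ii) Suppose that $g\le-\eta$ at all large times, and fix any $c\in\mathbb R$. Since $\delta\to0$, we have $g-\delta c\le-\eta/2$ from some time on. By (i), $z(t)\le c$ for all large $t$. For the second claim, replace $(z,g)$ by $(-z,-g)$. ∎

*Proof of Theorem 3.1.* Choose positive numbers $m,p,q,\theta,\Theta$ with

$$
\tfrac12<m<p<q^{N-1}<1,\qquad \theta\,\ell(q)<q^{N-1}-p,\qquad \Theta\,\ell(m)\ge1-m. \tag{4}
$$

These conditions force $\theta<\Theta$. For $N=2$, one choice is $(m,p,q,\theta,\Theta)=(\tfrac35,\tfrac23,\tfrac34,\tfrac1{14},1)$. Let $I:=(q,1)^N$, and consider (3) with $x(0)\in I$.

**Step 1: A low schedule leads to $a_1$.** Suppose that the trajectory first leaves $I$ at time $\tau$, with $x_k(\tau)=q$. Then $\pi_k(\tau)\ge q^{N-1}$, so the left derivative of $z_k$ at $\tau$ is at least

$$
\beta_k\big(q^{N-1}-p-\theta\,\ell(q)\big)>0 .
$$

This is impossible, because $z_k$ reaches $\ell(q)$ from above. Hence $\pi_k-p\ge q^{N-1}-p>0$ for all $k$ and at all times. Lemma 3.2(ii) gives $x(t)\to(1,\dots,1)$.

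**Step 2: A high schedule brings every agent down to $m$.** Put

$$
\eta:=p-m,\qquad h:=\max\{1,\ \max_k z_k(0)/\beta_k\},\qquad C:=h\,(1+1/\eta)^2 .
$$

Since $\dot z_k\le\beta_k$ whenever $z_k\ge0$, every schedule satisfies

$$
z_k(t)\le\beta_k(t+h)\qquad\text{for all } k \text{ and } t. \tag{5}
$$

Let $\delta_j\ge\Theta$ on $[s,C(s+1)]$, and define

$$
t_1:=s+\frac{s+h}{\eta},\qquad t_2:=t_1+\frac{t_1+h}{\eta}.
$$

Then $t_2+h=(1+1/\eta)^2(s+h)\le C(s+1)$. Thus, on $[s,t_2]$,

$$
\pi_j-p-\delta_j\,\ell(m)\le(1-p)-(1-m)=-\eta .
$$

By (5), $z_j(s)-\beta_j\eta(t_1-s)\le0<\ell(m)$. Lemma 3.2(i) therefore gives $x_j\le m$ throughout $[t_1,t_2]$. On that interval, every other agent $k$ has $\pi_k\le x_j\le m$, and so

$$
\pi_k-p-\delta_k\,\ell(m)\le m-p=-\eta .
$$

By (5) again, $z_k(t_1)-\beta_k\eta(t_2-t_1)\le0<\ell(m)$. Lemma 3.2(i) gives $x_k(t_2)\le m$.

**Step 3: From there, every schedule leads to $a_2$.** Fix $r\in(m,p)$. Suppose that $\tau>t_2$ is the first time after $t_2$ at which some $x_k$ equals $r$. Then $\pi_k(\tau)\le r$ and $z_k(\tau)>0$, so the left derivative of $z_k$ at $\tau$ is at most $\beta_k(r-p)<0$. This is impossible, because $z_k$ reaches $\ell(r)$ from below. Hence $\pi_k-p\le r-p<0$ for all $k$ from time $t_2$ on. Lemma 3.2(ii) gives $x(t)\to(0,\dots,0)$.

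**Step 4: Utilities.** By continuity, each agent's utility in $\Gamma(A,B)$ tends to $A$ along a low schedule and to $B$ along a high one. Take $(u_k)$ from $\Gamma(M+1,1)$ and $(v_k)$ from $\Gamma(1,M+1)$. All payoffs are positive. The two ratios tend to $M+1$ and $1/(M+1)$, both for individual and for aggregate utility.

Finally, any prescribed ratio $\Theta/\theta>1$ can be written as $(1+\varepsilon)/(1-\varepsilon)$ with $\varepsilon\in(0,1)$. Set

$$
m=1-(n+1)e^{-n},\qquad p=1-ne^{-n},\qquad q=1-e^{-n}.
$$

As $n\to\infty$, we have $q^{N-1}-p\sim1-m\sim ne^{-n}$ and $\ell(q)\sim\ell(m)\sim n$. So (4) holds for large $n$ with $\theta=(1-\varepsilon)e^{-n}$ and $\Theta=(1+\varepsilon)e^{-n}$. ∎

**Remark (Parameter conventions).** For large $n$ we have $\beta_k\Theta<1$, so high schedules are compatible with the restriction $\alpha_k<1$ of [5]. One may also vary $\delta_k$ through a piecewise continuous $\beta_k(t)\ge b>0$. Lemma 3.2 then holds with $b$ in place of $\beta$ in (i), and Steps 1, 3 and 4 are unaffected. The two descents of Step 2 still finish in finite time if agent $j$ maintains its rate until they do. Only the formula for $C$ uses that the $\beta_k$ are constant.

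## B Omitted Proofs of Section 4

*Proof of Proposition 4.1.* (i) Changing the zero schedule at a single instant does not change the trajectory, which proves the first claim. For the second, choose $q>p$ with $x(0)\in(q,1)^2$. Take a continuous spike of any fixed height $H$, supported in $[0,\varepsilon]$. Since $|\dot z_k|\le\beta_k(1+H|z_k|)$, we have $x(\varepsilon)\in(q,1)^2$ for small $\varepsilon$. Step 1, applied from time $\varepsilon$, gives the limit $(1,1)$.

(ii) Let $\delta^*:=(1-p)/\ell(p)$. We first show that $\theta_1<\delta^*$.

Suppose otherwise, and hold $\delta_2=\theta_2/2$. Then $\dot z_2<0$ whenever $z_2\ge2/\theta_2$. Hence $x_2\le y$ for some $y<1$ that does not depend on $\delta_1$. Since $\delta^*\ell(p)>y-p$, we can choose $d_0\in(0,\delta^*)$ and $m\in(1/2,p)$ with $d_0\,\ell(m)>y-p$. Hold $\delta_1=d_0$. By Lemma 3.2(i), $x_1\le m$ from some time on, and then also $x_2\le m$ from some later time on. At that point, set both rates to zero. This schedule stays below $\theta_1$ and $\theta_2$, yet Step 3 gives the limit $(0,0)$, a contradiction.

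Now pick $d\in(\theta_1,\delta^*)$. Since $d\,\ell(p)<1-p$, there are $q_1,q_2\in(p,1)$ with $d\,\ell(q_1)<q_2-p$. The zero schedule leads to $(1,1)$, so its trajectory lies in the box $(q_1,1)\times(q_2,1)$ at some time $s$. After time $s$, the schedule in the statement has $\delta_1\le d$ and $\delta_2=0$. On the lower edges $x_1=q_1$ and $x_2=q_2$ of the box we have, respectively,

$$
\dot z_1\ge\beta_1\big(q_2-p-d\,\ell(q_1)\big)>0
\qquad\text{and}\qquad
\dot z_2\ge\beta_2(q_1-p)>0 .
$$

As in Step 1, the trajectory never leaves the box, and Lemma 3.2(ii) gives the limit $(1,1)$. ∎
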